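\documentclass[a4paper,11pt]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Er}{\mathbb{E}_\rho}
\renewcommand{\Pr}{\mathbb{P}_\rho}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ab}{\overline{\mathbf{a}}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cu}{\square}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Jb}{\overline{J}}
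\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{Id}}

\title[Equilibrium fluctuations by energy comparison]{Quantitative equilibrium fluctuations\\ by comparison of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu, Mourrat and Nitzschner obtained an algebraic rate of convergence for the two-point function of a non-gradient system of interacting diffusions, starting from the known rate for the finite-volume diffusion matrices. We give a short proof of their theorem from the same starting point, with a larger exponent. The definitions of the two finite-volume matrices, averaged over all translates of a cube, give two opposite inequalities between the microscopic and the homogenized energies, and the theorem follows by convexity. A similar comparison proves their quantitative Green--Kubo formula.
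\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal M_\delta(\Rd)$ be the space of locally finite sums of Dirac masses on $\Rd$. Let $\Pr$ be the law of the Poisson point process of intensity $\rho>0$, with expectation $\Er$ and canonical variable $\mu$. The model is specified by a measurable map $\a_\circ:\mathcal M_\delta(\Rd)\to\R^{d\times d}_{\mathrm{sym}}$ subject to two assumptions.
\begin{itemize}
\item \emph{Uniform ellipticity}: $\id\le\a_\circ\le\Lambda\,\id$ for some $\Lambda<\infty$.
\item \emph{Finite range of dependence}: $\a_\circ(\mu)$ is determined by the restriction of $\mu$ to the unit ball $B_1$.
\end{itemize}
A particle at $x$ diffuses with matrix $\a(\mu,x):=\a_\circ(\tau_{-x}\mu)$, where $\tau_{-x}\mu:=\mu(x+\cdot)$. More precisely, $(\bmu_t)_{t\ge0}$ is the $\Pr$-reversible Markov process associated with the Dirichlet form
\begin{equation}\label{e.form}
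\Ee(V):=\Er\left[\int_\Rd\frac12\nabla V\cdot\a\nabla V\,\d\mu\right],\qquad V\in\cH^1(\Rd).
\end{equation}
The gradient and the function spaces are recalled in Section~\ref{s.prelim}. We write $(P_t)_{t\ge0}$ for the semigroup and $\mathbf E_{\bmu_0}$ for the expectation given the initial configuration, which is sampled from $\Pr$. The density fluctuations are described by
\[
Y_t(f):=\int_\Rd f\,\d\bmu_t-\rho\int_\Rd f(x)\,\d x,\qquad f\in L^1(\Rd)\cap L^2(\Rd).
\]
Let $\ab$ be the bulk diffusion matrix, and let $\Psi_t$ be the centered Gaussian density with covariance $t\ab$. Throughout, $\alpha(d,\Lambda,\rho)>0$ is the exponent of Giunti, Gu and Mourrat~\cite{GGM} for the convergence of the finite-volume approximations of $\ab$; see \eqref{e.rate}. Our purpose is to give a simple proof of the following result of Gu, Mourrat and Nitzschner \cite[Theorem~1.1]{GMN}.

\begin{theorem}[Rate for the two-point function]\label{t.main}
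Let $\beta:=\frac{\alpha}{4(1+\alpha)}$. There is $C(d,\Lambda,\rho)<\infty$ such that, for all $f,g\in L^1(\Rd)\cap L^2(\Rd)$ and $t>s\ge0$,
\begin{multline*}
\left|\Er\mathbf E_{\bmu_0}[Y_t(f)Y_s(g)]-\rho\int_{\Rd\times\Rd}f(x)\Psi_{t-s}(y-x)g(y)\,\d x\,\d y\right|\\
\le C(t-s)^{-\beta}\|f\|_{L^2}\|g\|_{L^2}.
\end{multline*}
\end{theorem}

This exponent is at least twice the value $\min\{\alpha,1\}/16$ obtained in \cite{GMN}.

The second result of \cite{GMN} also has a short proof by comparison of energies. Let $\cu_m:=(-3^m/2,3^m/2)^d$. The current in $\cu_m$ in the direction $p\in\Rd$ is the linear form
\[
\langle F_{p,m},V\rangle:=-\Er\left[\int_{\cu_m}\frac12p\cdot\a\nabla V\,\d\mu\right],\qquad V\in\cH^1_0(\cu_m).
\]
Let $P^{(m)}_t$ be the semigroup of the form $\Ee$ with domain $\cH^1_0(\cu_m)$, acting on square-integrable functions of the configuration in $\cu_m$, and on $F_{p,m}$ by duality. For $\lambda\ge0$, the Green--Kubo approximation of $\frac12p\cdot\ab p$ is
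\[
K_{m,\lambda}(p):=\frac12\Er[p\cdot\a_\circ(\mu+\delta_0)p]-\frac1{\rho|\cu_m|}\int_0^\infty e^{-\lambda t}\langle F_{p,m},P^{(m)}_tF_{p,m}\rangle\,\d t .
\]

\begin{theorem}[Rate for the Green--Kubo formula]\label{t.gk}
There is $C(d,\Lambda,\rho)<\infty$ such that, for all $m\in\N$, $p\in B_1$ and $\lambda\ge0$,
\[
0\le K_{m,\lambda}(p)-\frac12p\cdot\ab p\le C\left(3^{-\alpha m}+\min\{\lambda,1\}^{\frac{\alpha}{2+\alpha}}\right).
\]
\end{theorem}

The three regimes of \cite[Theorem~1.2]{GMN} amount to bounding the absolute value of this difference by $C\max\{3^{-\alpha m},\min\{\lambda,1\}^{\alpha/(2+2\alpha)}\}$, so they follow from Theorem~\ref{t.gk}.

\subsection*{Related works}
Equilibrium fluctuations of non-gradient lattice models were identified, without a rate, in \cite{Chang,Funaki,Lu}. The quantitative theory rests on the estimate \eqref{e.rate} of \cite{GGM}, which concerns static variational problems in a cube. It is the starting point of \cite{GMN}, and it is the only homogenization result used here. From \cite{GMN} we take the definition of the model and none of the estimates.

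The proof in \cite{GMN} follows the scheme of \cite{ZP06}. A two-scale expansion is inserted in the parabolic equation, and its slope is frozen on a grid. The flux error is estimated by exchanging the Dirichlet correctors for dual correctors. This requires three derivatives of the homogenized solution, so a separate regularization argument, with its own time scale, is needed to reach $L^2$ data. Two-scale expansions are also the basis of the later semigroup and resolvent estimates for exclusion processes in \cite{GY,GYZ}.

Our test function \eqref{e.W} is a version of the expansion of \cite{GMN} in which the grid is replaced by all translates of a cube. We never insert it in an equation. Only its energy is needed, and Jensen's inequality bounds this energy with no remainder and no second derivatives. As a result, the dual correctors, the flux estimates, the parabolic energy estimate and the regularization step all disappear.

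The tools are classical. Pairing an upper and a lower energy bound is the principle of Mosco convergence \cite{Mosco}. Error estimates were deduced from two dual subadditive quantities by energy comparison in \cite{AS}; see also \cite{AKM}. Averaging over shifts and Steklov smoothing were used for operator estimates in periodic homogenization in \cite{ZP05}. Superpositions of translates of a local function appear in the usual variational formula for the diffusion matrix \cite{Spohn}. The passage from resolvents to other functions of two operators on different spaces is standard; see for instance \cite{Post}.

\subsection*{Organization of the paper}
Section~\ref{s.prelim} fixes notation and states what we use from \cite{GGM}. Section~\ref{s.energy} contains the two energy inequalities and the resulting resolvent estimate. Theorem~\ref{t.main} is deduced in Section~\ref{s.semigroup}. Section~\ref{s.gk} proves Theorem~\ref{t.gk} and depends only on Section~\ref{s.prelim}.

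\section{Preliminaries}\label{s.prelim}

Constants $C$ depend only on $(d,\Lambda,\rho)$ and may change from line to line.

\subsection{Euclidean space}
Let $L^2_\rho:=L^2(\Rd,\rho\,\d x)$ and $\cL^2:=L^2(\Pr)$. Both norms are written $\|\cdot\|$. The homogenized energy is
\[
\Eb(v):=\rho\int_\Rd\frac12\nabla v\cdot\ab\nabla v\,\d x,\qquad v\in H^1(\Rd).
\]
Let $L$ and $\Lb=-\frac12\nabla\cdot\ab\nabla$ be the nonnegative self-adjoint operators associated with $\Ee$ on $\cL^2$ and with $\Eb$ on $L^2_\rho$. Thus $P_t=e^{-tL}$ and $\Psi_t\star f=e^{-t\Lb}f$.

\subsection{Configuration space}
Let $D\subseteq\Rd$ be open. A measurable function $V$ of $\mu$ is \emph{smooth in $D$} if it is a smooth function of the positions of the particles in any bounded open subset of $D$, when their number and the remaining particles are fixed. Its gradient $\nabla V(\mu,x)$ at $x\in\operatorname{supp}\mu$ is the derivative with respect to the position of the particle at $x$. The space $\cH^1(D)$ is the completion of the smooth functions of finite norm for
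\[
\|V\|_{\cH^1(D)}^2:=\Er\left[V^2+\int_D|\nabla V|^2\,\d\mu\right].
\]
The subspace $\cH^1_0(D)$ is the closure of those which depend only on the configuration in a compact subset of $D$. We have $\cH^1_0(D)\subseteq\cH^1(\Rd)\subseteq\cH^1(D)$. An element of $\cH^1_0(D)$ depends only on the configuration in $D$, and its gradient vanishes outside $D$.

Mecke's formula \cite[Theorem~4.1]{LP} states that, for nonnegative or integrable $G$,
\begin{equation}\label{e.mecke}
\Er\left[\int_\Rd G(\mu,x)\,\d\mu(x)\right]=\rho\int_\Rd\Er[G(\mu+\delta_x,x)]\,\d x.
\end{equation}
Since $Y_0(f)$ is centered with variance $\rho\int f^2$, the map $f\mapsto Y_0(f)$ extends to an isometry $Y:L^2_\rho\to\cL^2$. Its adjoint $Y^*$ is a contraction, and $Y^*Yf=f$.

\subsection{Finite-volume diffusion matrices}
For a vector field $G(\mu,x)$, set
\[
\A_D(G):=\Er\left[\int_D\frac12G\cdot\a G\,\d\mu\right],
\]
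so that $\Ee(V)=\A_\Rd(\nabla V)$. For a cube $D$, the symmetric matrices $\ab(D)$ and $\ab_*(D)$ are defined by
\begin{align}
\frac12p\cdot\ab(D)p&=\frac1{\rho|D|}\inf_{V\in\cH^1_0(D)}\A_D(p+\nabla V),\label{e.primal}\\
\frac12q\cdot\ab_*^{-1}(D)q&=\frac1{\rho|D|}\sup_{V\in\cH^1(D)}\left(\Er\left[\int_Dq\cdot\nabla V\,\d\mu\right]-\A_D(\nabla V)\right).\label{e.dual}
\end{align}
By stationarity, they do not change when $D$ is translated. They lie between $\id$ and $\Lambda\,\id$, and $\ab(\cu_n)$ decreases with $n$ \cite[Section~4]{GGM}. Its limit is by definition $\ab$. The main estimate of \cite{GGM} (Theorem~2.1 there and its proof in Section~5) is that, for every $n\in\N$,
\begin{equation}\label{e.rate}
|\ab(\cu_n)-\ab|+|\ab_*(\cu_n)-\ab|\le C3^{-\alpha n}.
\end{equation}
We also use the Poincar\'e inequality \cite[Proposition~3.3]{GGM}: for $V\in\cH^1_0(D)$,
\begin{equation}\label{e.poincare}
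\|V-\Er[V]\|^2\le C\operatorname{diam}(D)^2\,\Er\left[\int_D|\nabla V|^2\,\d\mu\right].
\end{equation}

By \eqref{e.poincare} and the Lax--Milgram lemma, \eqref{e.primal} has a unique centered minimizer $\phi_{p,D}$, called the corrector. It is linear in $p$, and $\phi_{p,z+D}(\mu)=\phi_{p,D}(\tau_{-z}\mu)$. Correctors of disjoint cubes are independent and centered, hence orthogonal in $\cL^2$. Ellipticity gives $\Er[\int_D|p+\nabla\phi_{p,D}|^2\,\d\mu]\le\Lambda\rho|D||p|^2$, so \eqref{e.poincare} yields
\begin{equation}\label{e.corrector}
\|\phi_{p,z+\cu_n}\|^2\le C3^{2n}\rho|\cu_n||p|^2.
\end{equation}

\section{Energy comparison for the elliptic equation}\label{s.energy}

In this section we compare the resolvents of $L$ and $\Lb$. Fix $n\in\N$, and write
\[
r:=3^n,\qquad Q:=\cu_n,\qquad Mv(x):=\frac1{|Q|}\int_{x+Q}v(z)\,\d z.
\]
The average $M$ commutes with derivatives. Since $\|v(\cdot+y)-v\|\le|y|\,\|\nabla v\|$, it satisfies
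\begin{equation}\label{e.steklov}
\|Mv-v\|\le Cr\|\nabla v\|,\qquad v\in H^1(\Rd).
\end{equation}
The first lemma lifts a function on $\Rd$ to the configuration space, and the second goes in the other direction. In both, the energy grows by a factor of at most $1+Cr^{-\alpha}$.

\begin{lemma}[Lifting]\label{l.up}
For every $u\in H^1(\Rd)$, there is $W\in\cH^1(\Rd)$ such that
\[
\Ee(W)\le(1+Cr^{-\alpha})\,\Eb(u)\qquad\text{and}\qquad\|W-Yu\|^2\le Cr^2\,\Eb(u).
\]
\end{lemma}

\begin{proof}
Our $W$ will be linear in $u$, so by density we may assume that $u\in C^\infty_c(\Rd)$. Let $\psi_z:=\phi_{\nabla u(z),z+Q}$ be the corrector in $z+Q$ for the constant slope $\nabla u(z)$, and set
\begin{equation}\label{e.W}
W:=YMu+\frac1{|Q|}\int_\Rd\psi_z\,\d z.
\end{equation}
The integral converges in $\cH^1(\Rd)$: translations act continuously on this space, so $z\mapsto\psi_z$ is continuous with compact support.

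The gradient $\nabla\psi_z(\mu,x)$ vanishes unless $x\in z+Q$, that is, unless $z\in x+Q$. Therefore
\[
\nabla W(\mu,x)=\frac1{|Q|}\int_{x+Q}\big(\nabla u(z)+\nabla\psi_z(\mu,x)\big)\,\d z.
\]
We apply Jensen's inequality to this average, exchange the integrals, and recall that $\psi_z$ is the minimizer in \eqref{e.primal}. This gives
\[
\Ee(W)\le\frac1{|Q|}\int_\Rd\A_{z+Q}\big(\nabla u(z)+\nabla\psi_z\big)\,\d z=\rho\int_\Rd\frac12\nabla u(z)\cdot\ab(Q)\nabla u(z)\,\d z.
\]
The first claim follows, since $\ab(Q)\le(1+Cr^{-\alpha})\ab$ by \eqref{e.rate}.

Next, $\Er[\psi_z\psi_{z'}]$ vanishes unless $z-z'\in2Q$, and it is always at most $\frac12(\|\psi_z\|^2+\|\psi_{z'}\|^2)$. With \eqref{e.corrector}, we get
\[
\|W-YMu\|^2\le\frac{2^d}{|Q|}\int_\Rd\|\psi_z\|^2\,\d z\le Cr^2\|\nabla u\|^2.
\]
The second claim follows from this, \eqref{e.steklov}, and $\|\nabla u\|^2\le2\Eb(u)$.
\end{proof}

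\begin{lemma}[Projection]\label{l.down}
For every $U\in\cH^1(\Rd)$, the function $v:=MY^*U$ belongs to $H^1(\Rd)$ and satisfies
\[
\Eb(v)\le(1+Cr^{-\alpha})\,\Ee(U)\qquad\text{and}\qquad\|v-Y^*U\|^2\le Cr^2\,\Ee(U).
\]
\end{lemma}

\begin{proof}
Let $h(x):=\Er[\nabla U(\mu+\delta_x,x)]$. By Jensen's inequality and \eqref{e.mecke}, we have $\|h\|^2\le2\Ee(U)$. For smooth $U$ and $\xi\in C^\infty_c(\Rd;\Rd)$, formula \eqref{e.mecke} and an integration by parts in $x$ give
\[
\Er[U\,Y(\nabla\cdot\xi)]=\rho\,\Er\left[\int_\Rd U(\mu+\delta_x)\,\nabla\cdot\xi(x)\,\d x\right]=-\rho\int_\Rd h\cdot\xi\,\d x.
\]
By density, the first and last expressions agree for every $U\in\cH^1(\Rd)$. This says that $Y^*U\in H^1(\Rd)$ with gradient $h$, and the second claim follows from \eqref{e.steklov}.

By \eqref{e.mecke} again,
\[
\nabla v(z)=Mh(z)=\frac1{\rho|Q|}\Er\left[\int_{z+Q}\nabla U\,\d\mu\right].
\]
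Taking $D=z+Q$, $V=U$ and $q=\ab_*(Q)\nabla v(z)$ in \eqref{e.dual}, we thus obtain
\[
\frac12\nabla v(z)\cdot\ab_*(Q)\nabla v(z)\le\frac1{\rho|Q|}\A_{z+Q}(\nabla U).
\]
The integral of the right side against $\rho\,\d z$ is $\Ee(U)$. The first claim follows, since $\ab\le(1+Cr^{-\alpha})\ab_*(Q)$ by \eqref{e.rate}.
\end{proof}

\begin{proposition}[Homogenization of the resolvent]\label{p.resolvent}
For all $t>0$ and $f\in L^2_\rho$,
\[
\|(1+tL)^{-1}Yf-Y(1+t\Lb)^{-1}f\|\le Ct^{-\beta}\|f\|.
\]
\end{proposition}

\begin{proof}
We may assume that $\|f\|=1$, and also that $t\ge1$, because the left side is at most $2$. Set $\eps:=t^{-2\beta}\le1$, and choose $r=3^n$ with $r\le t^{1/(2+2\alpha)}<3r$. Then $r^{-\alpha}+rt^{-1/2}\le C\eps$.

The functions $U:=(1+tL)^{-1}Yf$ and $u:=(1+t\Lb)^{-1}f$ minimize, over $\cH^1(\Rd)$ and $H^1(\Rd)$ respectively, the functionals
\[
J(V):=\|V-Yf\|^2+t\Ee(V),\qquad\Jb(w):=\|w-f\|^2+t\Eb(w).
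\]
Comparison with the zero function gives $J(U)\le1$ and $\Jb(u)\le1$. Let $W$ be obtained from $u$ by Lemma~\ref{l.up}, and $v$ from $U$ by Lemma~\ref{l.down}. Since $\Eb(u)$ and $\Ee(U)$ are at most $1/t$, we have
\[
\|W-Yu\|+\|v-Y^*U\|\le C\eps.
\]
Using also $\|Yu-Yf\|=\|u-f\|$ and $\|Y^*U-f\|\le\|U-Yf\|$, we find
\begin{align*}
J(W)&\le(\|u-f\|+C\eps)^2+(1+C\eps)\,t\Eb(u)\le\Jb(u)+C\eps,\\
\Jb(v)&\le(\|U-Yf\|+C\eps)^2+(1+C\eps)\,t\Ee(U)\le J(U)+C\eps.
\end{align*}
As $\Jb(u)\le\Jb(v)$, it follows that $J(W)\le J(U)+C\eps$. Expanding the quadratic functional $J$ around its minimizer gives
\[
\|W-U\|^2+t\Ee(W-U)=J(W)-J(U)\le C\eps.
\]
Hence $\|U-Yu\|\le\|U-W\|+\|W-Yu\|\le C\eps^{1/2}=Ct^{-\beta}$.
\end{proof}

\section{Estimate of the semigroup and of the two-point function}\label{s.semigroup}

It remains to observe that $e^{-tL}$ is a fixed smooth function of $(1+tL)^{-1}$.

\begin{proposition}[Homogenization of the semigroup]\label{p.semigroup}
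For all $t>0$ and $f\in L^2_\rho$,
\[
\|P_tYf-Y(\Psi_t\star f)\|\le Ct^{-\beta}\|f\|.
\]
\end{proposition}

\begin{proof}
The operators $R:=(1+tL)^{-1}$ and $\Rb:=(1+t\Lb)^{-1}$ are self-adjoint with spectrum in $[0,1]$. Fix $\chi\in C^\infty_c(\R)$ with $\chi(x)=e^{1-1/x}$ on $(0,1]$, so that $\chi(R)=e^{-tL}$ and $\chi(\Rb)=e^{-t\Lb}$. By Fourier inversion, $\chi(x)=\int_\R e^{isx}k(s)\,\d s$ for a Schwartz function $k$. On the complexified spaces, we have
\[
\frac{\d}{\d s}\left(e^{isR}Ye^{-is\Rb}\right)=ie^{isR}(RY-Y\Rb)e^{-is\Rb},
\]
so $\|e^{isR}Y-Ye^{is\Rb}\|\le|s|\,\|RY-Y\Rb\|$ in operator norm. By Proposition~\ref{p.resolvent},
\[
\|\chi(R)Y-Y\chi(\Rb)\|\le\|RY-Y\Rb\|\int_\R|s\,k(s)|\,\d s\le Ct^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By stationarity and the Markov property, the correlation in the statement is $\Er[(P_{t-s}Yf)\,Yg]$. Since $Y$ is an isometry, the term subtracted from it is $\Er[Y(\Psi_{t-s}\star f)\,Yg]$. By Proposition~\ref{p.semigroup} and the Cauchy--Schwarz inequality, they differ by at most
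\[
C(t-s)^{-\beta}\|f\|\,\|g\|=C\rho\,(t-s)^{-\beta}\|f\|_{L^2}\|g\|_{L^2}.\qedhere
\]
\end{proof}

\section{Error in the Green--Kubo formula}\label{s.gk}

We first identify $K_{m,\lambda}(p)$ as the value of the problem \eqref{e.primal} with a mass term added.

\begin{lemma}\label{l.gk}
For all $m\in\N$, $p\in\Rd$ and $\lambda\ge0$, the integral defining $K_{m,\lambda}(p)$ converges, and
\begin{equation}\label{e.gk}
K_{m,\lambda}(p)=\frac1{\rho|\cu_m|}\min_{V\in\cH^1_0(\cu_m)}\left(\A_{\cu_m}(p+\nabla V)+\lambda\|V\|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Write $F:=F_{p,m}$, $\phi:=\phi_{p,\cu_m}$ and $P^{(m)}_t=e^{-tL_m}$, and let $\Ee(\cdot,\cdot)$ be the bilinear form of $\Ee$. The first variation of \eqref{e.primal} reads $\langle F,V\rangle=\Ee(\phi,V)$ for $V\in\cH^1_0(\cu_m)$. For $t>0$, the function $P^{(m)}_tF$ is defined by $\Er[G\,P^{(m)}_tF]=\langle F,P^{(m)}_tG\rangle$ for all square-integrable functions $G$ of the configuration in $\cu_m$. It therefore equals $L_me^{-tL_m}\phi$. If $\sigma$ is the spectral measure of $\phi$ for $L_m$, then $\langle F,P^{(m)}_tF\rangle=\int s^2e^{-ts}\,\sigma(\d s)$, and Tonelli's theorem gives
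\[
\int_0^\infty e^{-\lambda t}\langle F,P^{(m)}_tF\rangle\,\d t=\int_{(0,\infty)}\frac{s^2}{\lambda+s}\,\sigma(\d s)=\langle F,V_\lambda\rangle.
\]
Here $V_\lambda:=L_m(\lambda+L_m)^{-1}\phi$ for $\lambda>0$, and $V_0:=\phi$. This function belongs to $\cH^1_0(\cu_m)$, and satisfies $\lambda\Er[V_\lambda V]+\Ee(V_\lambda,V)=\langle F,V\rangle$ for every $V$ in that space. Consequently,
\[
-\langle F,V_\lambda\rangle=\min_{V\in\cH^1_0(\cu_m)}\left(\Ee(V)-2\langle F,V\rangle+\lambda\|V\|^2\right).
\]
To conclude, we add $\A_{\cu_m}(p)$ to both sides. By \eqref{e.mecke}, this quantity is equal to $\frac12\rho|\cu_m|\,\Er[p\cdot\a_\circ(\mu+\delta_0)p]$, while $\A_{\cu_m}(p)+\Ee(V)-2\langle F,V\rangle=\A_{\cu_m}(p+\nabla V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gk}]
Dropping the mass term in \eqref{e.gk} gives
\[
K_{m,\lambda}(p)\ge\frac12p\cdot\ab(\cu_m)p\ge\frac12p\cdot\ab p.
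\]
The choice $V=0$ gives $K_{m,\lambda}(p)\le\Lambda/2$, which settles the case $\lambda\ge1$.

For $\lambda<1$, let $n$ be the largest integer in $\{0,\dots,m\}$ with $\lambda3^{2n}\le3^{-\alpha n}$. We test \eqref{e.gk} with the sum of the correctors $\phi_{p,z+\cu_n}$ over $z\in3^n\mathbb Z^d\cap\cu_m$. These are orthogonal in $\cL^2$, and their cubes partition $\cu_m$ up to a null set. By \eqref{e.corrector} and \eqref{e.rate},
\[
K_{m,\lambda}(p)\le\frac12p\cdot\ab(\cu_n)p+C\lambda3^{2n}\le\frac12p\cdot\ab p+C3^{-\alpha n}.
\]
Either $n=m$, or the maximality of $n$ gives $3^{-\alpha n}\le3^\alpha\lambda^{\alpha/(2+\alpha)}$. In both cases the upper bound follows.
\end{proof}

\end{document}
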